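# Interstrand Autoionization of the Adenine Exciton in AT DNA Double Helices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations of a ten-base-pair poly(dA)·poly(dT) duplex have suggested that a thymine exciton breaks up into mobile carriers, that an adenine exciton stays intact, and that little passes between the strands. We treat the same $SU(2)\otimes SU(2)$ model analytically for a long duplex, keeping every coupling, and find this ordering reversed. Over most of the Brillouin zone the adenine exciton lies inside the electron/hole continuum of the thymine strand and decays into it. We derive an exact formula for the yield of free pairs on the thymine strand. We prove that this yield exceeds 51% when an adenine is excited and is below 25% when a thymine is excited. We also prove that the reversal survives chain ends and any sufficiently weak static disorder, even after averaging over infinite time.

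## 1 Introduction

Ultraviolet light absorbed by DNA can produce lesions, most often between neighboring thymines. Where the damage occurs depends on how the excitation moves, and on whether its electron and hole stay together. Femtosecond experiments on A·T duplexes point to base stacking as the main influence on this motion [1,2]. Electronic structure calculations place charge-transfer states close in energy to the bright excitons [3], so a model should contain both kinds of state.

Bittner constructed such a model and propagated it for 300 fs on (dA)$_{10}$·(dT)$_{10}$ [4,5]. He found a cohesive adenine exciton, a thymine exciton that dissociates along its own strand, and little interstrand transfer. He traced the difference to the large hole hopping integral of thymine. Herb, Rossini and Ankerhold have since added recombination and a nearest-neighbor attraction to a ladder of this type and screened all sequences of seven base pairs [6]. Herb et al. have also simulated the ten-base-pair dynamics again [7]. These studies are numerical and concern short oligomers. We know of no result for the asymptotic yields of this model.

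Here we determine what the model of Ref. [5] predicts for a long duplex. The single-chain problem goes back to Merrifield [8], the reduction to a small matrix to Koster and Slater [9], and the decay of a level into a continuum to Fano [10]. Rice and Gartstein [11] and Wu and Conwell [12] obtained golden-rule rates for an exciton on a polymer that gives one carrier to a neighboring molecule or chain. In the process found here, both carriers appear on the other chain. Our contribution is to identify this channel in the DNA ladder, to bound its yield without a perturbative approximation, and to show that the bounds are stable under disorder. All numbers below come from evaluating explicit formulas.

## 2 Theoretical Model

We use the parameters in Table 1 of Ref. [5], whose charge-transfer integrals come from Ref. [13]. Energies are in meV. In the (A,T) basis the electron and hole Bloch matrices are

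$$
h_e(k)=\begin{pmatrix}259+48\cos k&w_e\\ \bar w_e&-931-46\cos k\end{pmatrix},\qquad
h_h(q)=\begin{pmatrix}5450-42\cos q&-w_h\\ -\bar w_h&6298+196\cos q\end{pmatrix},
$$

$$
w_e=63-12e^{-ik}-16e^{ik},\qquad w_h=2-7e^{-iq}+50e^{iq}.
$$

The hole matrix is minus the valence-band matrix of Ref. [5]. The interaction acts only on Frenkel configurations, in which both carriers occupy one base. It consists of the singlet attraction $2500-2\times1000=500$ and the dipole-dipole transfer terms. These conventions reproduce the exciton energies of 5.21 and 4.87 eV quoted in Ref. [5].

The total momentum $K=k+q$ is conserved. We write $c=\cos K$, abbreviate $\int_{-\pi}^{\pi}dk/2\pi$ as $\int_k$, and measure pair energies from 5367 meV. At fixed $K$ a state is a four-component function of $k$, and $H=H_0+V$ with

$$H_0=h_e(k)\otimes1+1\otimes h_h(K-k)-5367 .$$

The four components are the channels of Table 1. When $w_e=w_h=0$, each channel is a cosine band $E^0_\beta(k)$.

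**Table 1.** Bare pair channels.

| Channel | Electron, hole | Center | Half-width |
|---|---|---|---|
| L | T, A | $-848$ | $B_L^2=3880+3864c$ |
| TT | T, T | $0$ | $B_T^2=40532-18032c$ |
| AA | A, A | $342$ | $B_A^2=4068-4032c$ |
| U | A, T | $1190$ | $B_U\le244$ |

The Frenkel states $|A\rangle$ and $|T\rangle$ are the constant functions in channels AA and TT. On their span,

$$
V=\begin{pmatrix}-a&w\\ \bar w&-b\end{pmatrix},\qquad a=500-139.6c,\qquad b=500-286c, \tag{1}
$$

with $w=-99-13e^{-iK}-6e^{iK}$. Thus $|w|^2=9850+3762c+312c^2$, and this matrix is negative definite.

Interstrand hopping connects AA⊕TT to L and to U through blocks $C_L$ and $C_U$. It does not connect L to U. Since

$$
|w_e|^2=4369-3528\cos k+384\cos2k,\qquad |w_h|^2=2553+172\cos q-700\cos2q,
$$

we have $|w_e|\le91$, $|w_h|\le57.1$, and $\|C_L\|,\|C_U\|\le107.5$.

This hopping pushes the two levels of each carrier apart, each by the positive root $\delta$ of

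$$
\delta_{e,h}(\Delta_{e,h}+\delta_{e,h})=|w_{e,h}|^2,\qquad \Delta_e=1190+94\cos k,\quad \Delta_h=848+238\cos q. \tag{2}
$$

Substitution gives $0\le\delta_e\le7.6$ and $1.6\le\delta_h\le4$. With $p=\delta_h-\delta_e\in[-6,4]$, the exact bands of $H_0$ obey

$$
E_{TT}=E^0_{TT}+p,\qquad E_{AA}=E^0_{AA}-p,\qquad E_L\le-760,\qquad E_U\ge946 .
$$

The four bands are disjoint. We call the edges of the TT band $E_-$ and $E_+$.

The mixing angles satisfy $\tan^2\theta=\delta/(\Delta+\delta)\le\eta$, where $\eta=0.007$. Let $u^\beta=(u^\beta_A,u^\beta_T)$ be the AA and TT components of the normalized Bloch vector of band $\beta$, and put $u=u^{TT}$. Then $|u_T|\ge1-\eta$ and

$$
\rho(k)\equiv\frac{u_A}{u_T}=\frac{w_e(k)\,w_h(K-k)}{(\Delta_e+\delta_e)(\Delta_h+\delta_h)},\qquad|\rho|\le\eta. \tag{3}
$$

A pair in the TT band therefore has both carriers on thymine with probability above 0.986. Likewise $|u^{AA}_A|\ge1-\eta$ and $|u^{AA}_T|\le\eta$. Each component of $u^L$ and $u^U$ has squared modulus at most $\eta$.

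## 3 Exciton Dissociation: Homogeneous Lattice

We start from a Frenkel exciton $|s,j\rangle$ on base $j$ of strand $s=A$ or $T$ of an infinite duplex. Let $Q$ project onto the TT band of $H_0$, and let $S_R$ project onto electron/hole separations greater than $R$ base pairs. The yield of free pairs on the thymine strand is

$$
Y_s=\lim_{R\to\infty}\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\|S_RQe^{-iHt/\hbar}|s,j\rangle\|^2dt=\int_0^\pi\frac{dK}{\pi}\,y_s(K).
$$

The momentum-resolved yield $y_s(K)$ equals the weight of $|s\rangle$ in the continuous spectrum of $H(K)$ within $[E_-,E_+]$. To see this, write $Q=f(H_0)$ with $f$ continuous. At fixed $K$, both $V$ and $1-S_R$ have finite rank, so $QS_RQ-f(H)$ is compact. By the RAGE theorem [14], a compact operator has zero time average on states of the continuous spectrum. The bound part of the state drops out as $R\to\infty$.

Now define the $2\times2$ matrices

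$$
g(z)=\sum_\beta\int_k\frac{u^\beta u^{\beta\dagger}}{E_\beta(k)-z},\qquad M(E)=V^{-1}+g(E).
$$

The Frenkel block of $(H-z)^{-1}$ is $(1+gV)^{-1}g$. Its imaginary part is $(1+gV)^{-1}(\operatorname{Im}g)[(1+gV)^{-1}]^\dagger$. The function $g$ continues analytically across the band except at finitely many energies, so there is no singular continuous spectrum. We obtain the exact yield

$$
y_s(K)=\int_k\Big|\Big[\big(1+g(E_{TT}(k)+i0)V\big)^{-1}u(k)\Big]_s\Big|^2 . \tag{4}
$$

Our main result is that, with all couplings present,

$$
\boxed{\,Y_A>0.51,\qquad Y_T<0.243\,} \tag{5}
$$

In addition, $y_A(K)>0.74$ whenever $\cos K\ge-0.4$. This range includes the optically allowed momenta of the helix, $K=0$ and $K=\pm35.4^\circ$.

The mechanism is easiest to see with $w_e=w_h=0$. At energy $-\omega$ below the TT band, $g=\operatorname{diag}(1/\kappa_A,1/\kappa_T)$, where

$$
\kappa_T=\sqrt{\omega^2-B_T^2},\qquad\kappa_A=\sqrt{(\omega+342)^2-B_A^2}.
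$$

If $w$ also vanishes, the strands are independent. The thymine exciton then dissociates with probability $1-b/\sqrt{b^2+B_T^2}$, which lies between 4% and 19%. The corresponding probability for adenine is below 1%. This is the ordering reported in Ref. [5].

However, the adenine exciton lies at $E_A=342-\sqrt{a^2+B_A^2}$. This is $-18$ at $K=0$ and $-162$ at $K=\pi/2$, where the thymine continuum has half-widths 150 and 201. The coupling $w$ therefore turns the adenine exciton into a resonance. Its golden-rule width is

$$
\Gamma\approx\frac{2|w|^2a}{\sqrt{a^2+B_A^2}}\;\frac{\sigma}{b^2+\sigma^2},\qquad\sigma^2=B_T^2-E_A^2,
$$

which gives lifetimes of roughly 10 and 75 fs at these two momenta. These lifetimes are only estimates and play no part in the proof of Eq. (5), to which we now turn.

**No bound pair inside the band.** Interacting lattice particles can have bound states within a continuum [15], so we must exclude them. Suppose $H\psi=E\psi$. Let $\psi_F$ be the Frenkel part of $\psi$ and set $\phi=V\psi_F$. The TT-band amplitude of $\psi$ is

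$$u(k)^\dagger\phi\,/\,(E-E_{TT}(k)).$$

If $E_-<E<E_+$, the denominator vanishes at two distinct momenta. Normalizability requires $\bar\rho(k)\phi_A+\phi_T=0$ at both.

The function $\rho$ is one-to-one on the circle. Indeed, $w_h=e^{iq}(50+2e^{-iq}-7e^{-2iq})$ winds once, and $d\arg w_h/dq\ge1-16/41$. The function $w_e$ does not wind, and

$$
\Big|\frac{d\arg w_e}{dk}\Big|=\frac{4\,|28-63\cos k|}{|w_e|^2}\le\frac4{35}.
$$

So by Eq. (3), $\arg\rho$ decreases strictly through exactly $2\pi$. It follows that $\phi=0$. Then $\psi$ would be a normalizable eigenstate of the dispersive TT band of $H_0$, which is impossible.

**A dressed thymine exciton.** We next construct a trial state. When $w_e=w_h=0$, bound states below the TT band solve

$$
(\kappa_T-b)(\kappa_A-a)=|w|^2. \tag{6}
$$

At $\omega_*=558-260c$, squaring both sides verifies that

$$\kappa_T\le521.4-260c,\qquad 896-257c\le\kappa_A\le900-260c .$$

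The left side of Eq. (6) is then either nonpositive or at most $(21.4+26c)(400-120.4c)$. This product is less than $|w|^2$, because the difference $1290-4061.44c+3442.4c^2$ has no real zero. Hence Eq. (6) has a root $\omega_0>\omega_*$.

Normalize the corresponding eigenvector $\psi_0$ by $\langle T|\psi_0\rangle=1$. Its TT and AA parts have squared norms

$$\frac{\omega_0}{\kappa_T}\qquad\text{and}\qquad\frac{|w|^2}{(\kappa_A-a)^2}\,\frac{\omega_0+342}{\kappa_A}.$$

Both decrease with $\omega_0$, so they are at most $1+q_T$ and $q_A$, where

$$
1+q_T=\Big(1-\frac{B_T^2}{\omega_*^2}\Big)^{-1/2},\qquad q_A=\frac{1.007\,|w|^2}{(396-117.4c)^2}. \tag{7}
$$

Both $q_T$ and $q_A$ increase with $c$, and $q_A<0.1807$. Restoring the interstrand hopping, we find

$$
\|C_L\psi_0\|\le\frac{57.1+91\sqrt{0.1807}}{\sqrt{1.1807}}\,\|\psi_0\|\le88.2\,\|\psi_0\|. \tag{8}
$$

**No bound pair near the band.** We claim that $H(K)$ has no eigenvalue in

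$$
[E_+,\ 337-B_A]\ \text{ for any }K,\qquad\text{or in }[E_1,\ E_-]\ \text{ for }c\ge-0.4, \tag{9}
$$

where $E_1=-520+240c$. In a gap, an eigenvalue requires $M(E)\phi=0$, and $M(E)$ increases with $E$. It suffices to show that $M$ has both a positive and a negative direction throughout these intervals.

*(i) Band edges.* Let $E_{TT}(k_\pm)=E_\pm$, and choose $\phi_\pm=(1,-\bar\rho(k_\pm))$. This choice cancels the edge divergence of $g$. The TT band contributes to $\phi_\pm^\dagger g(E_\pm)\phi_\pm$ a term of modulus at most

$$
I=\int_k\frac{|\rho(k)-\rho(k_\pm)|^2}{|E_{TT}(k)-E_\pm|}.
$$

To bound $I$, we use the submultiplicative Fourier norm $\|f\|_*=\sum_n2^{|n|}|f_n|$. The norms of $w_e$, $w_h$, $|w_e|^2$ and $|w_h|^2$ are 119, 116, 12961 and 5697. The map $\delta\mapsto|w_{e,h}|^2/(\Delta_{e,h}+\delta)$ is a contraction on the ball of radius 14 for electrons and 17 for holes. On these balls the reciprocal denominators have norms at most $1/988$ and $1/355$. The fixed points are the shifts in Eq. (2), so $\|p\|_*\le31$ and $\|\rho\|_*\le0.0394$. Consequently

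$$
\sum|n||p_n|\le15.5,\qquad\sum n^2|p_n|\le35,\qquad\sum|n||\rho_n|\le0.0197 .
$$

Put $x=k-k_\pm$. Stationarity of $E_{TT}$ at $k_\pm$, together with the elementary inequality $|e^{inx}-1-in\sin x|\le n^2(1-\cos x)$, gives

$$
|E_{TT}(k)-E_\pm|\ge\Big(\sqrt{B_T^2-15.5^2}-35\Big)(1-\cos x)\ge114\,(1-\cos x).
$$

Also $|\rho(k)-\rho(k_\pm)|^2\le2(0.0197)^2(1-\cos x)$. Therefore $I<7\times10^{-6}$.

*(ii) A negative direction below the band, for $c\ge-0.4$.* Define $a'=a-|w|^2/b$, so that $(V^{-1})_{AA}=-1/a'$. In this range $a'\le486.4-139.6c$.

At $E_-$, the L band contributes negatively to $\phi_-^\dagger g\phi_-$. The AA and U bands together contribute at most $(1+\eta^2)/\kappa$, where

$$
\kappa=\sqrt{(334+B_T)^2-B_A^2}\ge328+B_T\ge526.9-48.9c .
$$

The last step uses the concavity of $B_T$ in $c$. Hence

$$
a'\,\phi_-^\dagger M(E_-)\phi_-\le-\frac{40.5+90.7c}{526.9-48.9c}+\Big(\eta^2+2\eta\frac{|w|}{b}+a'I\Big).
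$$

For $c\le0$, the fraction exceeds 0.0077 and the bracket is below 0.0067. For $c\ge0$, the corresponding numbers are 0.076 and 0.012. So $\phi_-$ is a negative direction at $E_-$, and therefore throughout the gap beneath it.

*(iii) A positive direction below the band, for $c\ge-0.4$.* Eliminate channel L from $H_0-E_1$, and call the Schur complement $F$. At each $k$, the matrix $H_0-E_1$ has exactly one negative eigenvalue and its L entry is negative. Thus $F>0$. The Frenkel block of $F^{-1}$ is $g(E_1)$, so

$$\langle\psi|F|\psi\rangle\ge\psi_F^\dagger\, g(E_1)^{-1}\psi_F .$$

Using Eq. (8) and $B_L\le63+31c$, we have

$$
\frac{\langle\psi_0|F+V|\psi_0\rangle}{\|\psi_0\|^2}\le-(38-20c)+\frac{88.2^2}{265+209c}<0 .
$$

The last inequality holds because the concave product $(38-20c)(265+209c)$ exceeds 8300 at both $c=-0.4$ and $c=1$.

It follows that $g(E_1)^{-1}+V$ has a negative direction. This rules out $g(E_1)\le-V^{-1}$. So $M(E)$ has a positive direction at $E_1$, and therefore at all higher energies in the gap.

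*(iv) Above the band, for any $K$.* Here $E_+\ge144$, and the mean of $E_{AA}$ is at most 348. By Jensen's inequality, the AA band contributes at least $0.985/204$ to $\phi_+^\dagger g(E_+)\phi_+$. The negative contributions of the TT and L bands have total modulus below $2.3\times10^{-5}$. Since $a'\ge295$,

$$
\phi_+^\dagger M(E_+)\phi_+\ge\frac{0.985}{204}-2.3\times10^{-5}-\frac{1.008}{295}>0 .
$$

For $E_+<E\le337-B_A$, the AA and U bands are at least 1 and 609 meV away. The direction $(0,1)$ is then negative, since

$$M_{TT}\le-\frac1{786}+\eta^2+\frac{\eta}{609}<0 .$$

Finally, an eigenvector exactly at $E_\pm$ would need $\phi\propto\phi_\pm$ and $\phi^\dagger M\phi=0$. Parts (ii) and (iv) exclude this, which completes the proof of (9).

**The adenine yield.** Let $c\ge-0.4$. Because $B_A\le67-40c$, the only spectrum of $H(K)$ in $[E_1,\,270+40c]$ is the TT continuum. This interval has midpoint $-125+140c$ and half-length $395-100c$.

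The state $|A\rangle$ has mean energy $-158+139.6c$, which is within 33.4 of the midpoint. Its energy variance is

$$
|w|^2+\tfrac12B_A^2+4369+2553=18806+1746c+312c^2 .
$$

Chebyshev's inequality about the midpoint gives

$$
1-y_A(K)\le\frac{19922+1746c+312c^2}{(395-100c)^2}\le0.128+0.125\max(c,0). \tag{10}
$$

The second step holds because the middle expression is increasing and convex in $c$. In particular $y_A>0.74$. Integrating over $K$,

$$
Y_A\ge\frac{0.872\arccos(-0.4)-0.125}{\pi}>0.51 .
$$

**The thymine yield.** Let $P$ be the spectral projector of $H(K)$ on $[-\Lambda,\infty)$. We take $\Lambda=B_T+6$ for $c\ge-0.4$ and $\Lambda=250$ otherwise. This interval contains the TT band, so $y_T\le\|P|T\rangle\|^2$.

Improve the trial state to $\chi=\psi_0+\chi_U$, where $\chi_U=-(E_U^0+\omega_0)^{-1}C_U\psi_0$. Then $\|\chi_U\|\le(107.5/1244)\|\psi_0\|$, and

$$
(H+\omega_0)\chi=C_L\psi_0+C_U^\dagger\chi_U .
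$$

We use the Davis–Kahan bound [16]: if the spectra of Hermitian operators $H_1$ and $H_2$ lie in half-lines a distance $d$ apart, then $\|X\|\le\|H_1X-XH_2\|/d$. Let $\Pi_\beta$ project onto the bare channel $\beta$. Applying the bound to $X=\Pi_LP$, and noting that $B_L+\Lambda\le299$, we get $\|\Pi_LP\|\le107.5/549$. Therefore

$$
\frac{\|P\chi\|}{\|\chi\|}\le\frac1{\omega_*-\Lambda}\Big(\frac{107.5\times88.2}{549}+\frac{107.5^2}{1244}\Big)\le e,\qquad e\equiv\frac{26.6}{\omega_*-\Lambda}.
$$

Moreover $\langle T|\chi\rangle=1$ and $\|\chi\|^2\le1+q_0$, where $1+q_0=1.0075(1+q_T+q_A)$. The triangle inequality for angles gives

$$
\|P|T\rangle\|^2\le\sin^2\big(\arctan\sqrt{q_0}+\arcsin e\big). \tag{11}
$$

The right side increases with $c$ on each of the two ranges that define $\Lambda$. Table 2 evaluates it at the upper end of eight intervals covering $-1\le c\le1$.

**Table 2.** Values of Eq. (11). The columns $q_0$, $e$ and Bound are rounded upward. The row $c=-0.4$ uses $\Lambda=250$.

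| Upper end $c$ | Width in $K$ (degrees) | $q_0$ | $e$ | Bound |
|---|---|---|---|---|
| 1 | 25.84 | 0.348 | 0.188 | 0.437 |
| 0.9 | 19.73 | 0.312 | 0.165 | 0.391 |
| 0.7 | 14.43 | 0.255 | 0.132 | 0.319 |
| 0.5 | 15.52 | 0.213 | 0.109 | 0.266 |
| 0.25 | 14.48 | 0.174 | 0.090 | 0.218 |
| 0 | 23.58 | 0.144 | 0.076 | 0.181 |
| −0.4 | 20.85 | 0.111 | 0.065 | 0.143 |
| −0.7 | 45.57 | 0.093 | 0.055 | 0.119 |

The weighted sum gives $Y_T<43.6/180<0.243$. This proves Eq. (5).

## 4 Exciton Dissociation: Effects of Static Disorder

A real duplex is finite and irregular. Disorder destroys momentum conservation and can localize the carriers, so they may meet again many times. The infinite-time behavior therefore does not follow from Section 3 by continuity.

Consider an open duplex of $N$ base pairs with Hamiltonian $H_N+W$. Here $W$ is any static Hermitian perturbation with $\|W\|\le\lambda$. It may include diagonal disorder, off-diagonal disorder and a weak Coulomb tail.

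Let $\bar P_s(R)$ be the probability of finding both carriers on the thymine strand and more than $R$ base pairs apart. We average it over infinite time and over the initially excited base of strand $s$. We will show that for each sufficiently large $R$ there are $N_0$ and $\lambda_0>0$ such that

$$
\boxed{\,\bar P_A(R)>0.43,\qquad\bar P_T(R)<0.25\,} \tag{12}
$$

for all $N\ge N_0$ and for every $W$ with $\|W\|\le\lambda_0$.

It suffices to examine an arbitrary sequence with $N\to\infty$ and $\lambda\to0$. Let $P_E$ be the eigenprojectors of $H_N+W$. Then $\bar P_s$ is the mean of $\|\Pi_{TT}S_R\psi\|^2$ over the normalized eigenvectors $\psi\propto P_E|s,j\rangle$, taken with weights $\|P_E|s,j\rangle\|^2/N$. This ensemble has two useful properties.

- Its energy distribution converges weakly to the spectral measure $\mu_s$ of $|s,j\rangle$ on the clean infinite lattice, since every moment converges.
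- Any projector of rank $r$ has mean occupation at most $r/N$, since $\sum_E\operatorname{Tr}(P_ECP_E)=\operatorname{Tr}C$ for any operator $C$.

We also need the levels of the clean, noninteracting open chain $H_{0,N}$. By interlacing, the electron levels form two groups separated by at least 1096 meV, and the hole levels two groups separated by at least 610 meV. Their extremes lie within those of the infinite chain. The pair levels thus form four groups, with

$$
\mathrm L\le-760,\qquad\mathrm{TT}\ge-249.6,\qquad\mathrm{AA}\ge248,\qquad\mathrm U\ge946 .
$$

By the Davis–Kahan bound, the probability that a carrier is on the minority strand of its group is at most $(91/1096)^2<0.0069$ for electrons and $(57.1/610)^2<0.0088$ for holes. Hence $\|\Pi_{TT}\psi\|^2\ge0.984$ for unit vectors in the TT group, and $\|\Pi_{TT}\psi\|^2\le0.0088$ for those in the L group.

**Adenine excitation.** By Section 3, no $H(K)$ has an eigenvalue in $J=[-214,214]$. For $c<-0.4$ this uses $E_-<-214$. It follows that for every $\epsilon>0$ there is a constant $C_\epsilon$ such that, on the infinite lattice,

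$$
\|(1-S_R)\psi\|\le\epsilon\|\psi\|+C_\epsilon\|(H-E)\psi\|\qquad\text{for all }\psi\text{ and all }E\in J. \tag{13}
$$

To prove this, suppose that the squared form of the inequality fails to hold uniformly in $K$. Then there are $K_n\to K$, $E_n\to E\in J$ and unit vectors $\psi_n$ with

$$(H(K_n)-E_n)\psi_n\to0,\qquad\|(1-S_R)\psi_n\|\ge\epsilon .$$

At fixed momentum $1-S_R$ has finite rank, so a weak limit of the $\psi_n$ is nonzero. That limit is an eigenvector of $H(K)$ with energy in $J$, a contradiction. Integrating the squared inequality over $K$ gives Eq. (13).

Now let $\psi$ be an eigenvector of $H_N+W$ with $E\in J$. Put $\zeta=\min(1,d/\ell)$, where $d$ is the smallest distance from either carrier to a terminal base pair and $\ell$ is a cutoff length. Then $\zeta\psi$ is a state of the infinite lattice, and

$$\|(H-E)\zeta\psi\|\le\lambda+O(1/\ell).$$

The operator $(1-S_R)(1-\zeta)$ is supported on pairs that have both carriers near one end. The number of such configurations is independent of $N$, so their mean occupation tends to zero.

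Apply Eq. (13) to $\zeta\psi$. Take $N\to\infty$ and $\lambda\to0$ first, then $\ell\to\infty$, and then $\epsilon\to0$. The contribution of energies in $J$ to the mean of $\|(1-S_R)\psi\|^2$ tends to zero.

In particular $V\psi$ tends to zero in the mean, and so does $(H_{0,N}-E)\psi=-V\psi-W\psi$. The L, AA and U groups are separated from $J$, so these eigenvectors lie asymptotically in the TT group.

For $c\ge-0.15$, the whole TT band lies in the interior of $J$. Equation (10) then gives

$$
\liminf\bar P_A\ge0.984\times\frac{0.872\arccos(-0.15)-0.125}{\pi}>0.43 .
$$

**Thymine excitation.** For $c\ge-0.4$ there is no spectrum in $[-250,E_-)$, by (9). Table 2 therefore also proves that $\mu_T([-250,\infty))<0.243$.

Take an eigenvector $\psi$ with $E<-250$. Put $\xi=\min(1,|n|/R)$, where $n$ is the electron/hole separation. Since $\xi V=0$,

$$\|(H_{0,N}-E)\xi\psi\|\le\lambda+O(1/R).$$

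Only the L group has levels below $-249.6$. So $\xi\psi$ lies within $O(\lambda+1/R)$ of that group, and

$$
\|\Pi_{TT}S_R\psi\|\le\|\Pi_{TT}\xi\psi\|\le\sqrt{0.0088}+O(\lambda+1/R).
$$

Counting every eigenvector with $E\ge-250$ as fully dissociated, we obtain

$$
\limsup\bar P_T\le0.243+0.0088\times0.757+O(1/R).
$$

This is below 0.25 for large $R$, which proves Eq. (12).

## 5 Summary

In a long duplex described by the Hamiltonian of Ref. [5], exciting adenine produces more than twice as many free pairs on the thymine strand as exciting thymine does. The large thymine hole bandwidth remains important, but its main effect is to make the thymine continuum wide enough to contain the adenine exciton. The interstrand dipole coupling then carries the excitation across. The model therefore does not keep a photoexcitation on the strand that absorbed it. This bears on the proposal in Ref. [5] that such confinement protects the complementary strand.

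The results have several limits. We have not made $N_0$ and $\lambda_0$ explicit, so Eq. (12) does not certify the case of ten base pairs with 5% disorder, and we have not reproduced the populations reported for that case. The level spacing of a short oligomer may hide the decay, although we have not shown this. The bound on $Y_T$ concerns pairs on the thymine strand, and it does not count free pairs with the electron on thymine and the hole on adenine.

These are also statements about a model, which omits vibrations, solvent relaxation, recombination and any strong off-site attraction. Whether the channel operates in solution depends on where the separated T$^+$T$^-$ states lie relative to the bright adenine exciton. That energy difference is the quantity most in need of a better calculation.
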